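# A Lyth bound for scalar field solutions to the Hubble tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that Planck suppressed operators in the inflationary potential can account for the Hubble tension, and that quantum gravity is unavoidable in its resolution. We determine how far such an effective field theory can move $H_0$. For any number of minimally coupled scalars and any non-negative potential, we find the shortest path in field space that produces a given sound horizon. The bound is sharp and needs no expansion in the Wilson coefficients or in the scalar energy fraction. With the DESI DR2 and nucleosynthesis central values, the shortest path compatible with $H_0=73.5$ km s$^{-1}$ Mpc$^{-1}$ has a length between $0.79$ and $0.91$ reduced Planck masses. For potentials built from non-negative higher dimensional operators, the field range itself must exceed $0.74$ reduced Planck masses, however many times the fields oscillate. Corrections confined to inflation and reheating leave the acoustic determination of $H_0$ unchanged.

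## 1 Introduction

The linear relation between the distances and velocities of galaxies, found by Lemaître and Hubble [1, 2], made the present expansion rate $H_0$ a basic parameter of cosmology. Nearly a century later its value is disputed. In km s$^{-1}$ Mpc$^{-1}$, Planck infers $67.36\pm0.54$ within the $\Lambda$CDM model [3], and DESI baryon acoustic oscillations (BAO) with nucleosynthesis give $68.51\pm0.58$ [4]. The local measurements are $73.04\pm1.04$ from SH0ES [5] and $73.50\pm0.81$ from the distance network [6]. This disagreement is the Hubble tension.

Changes to the late expansion alone have great difficulty in removing it [7], so most proposals shorten the sound horizon [8]. Scalar field examples include axion-like early dark energy [9], monomial potentials [10], acoustic dark energy [11], $\alpha$-attractors [12] and triggered phase transitions [13]. Early dark energy is among the best performing models in a recent comparison, although it leaves a residual tension [14].

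Quantum gravity enters scalar cosmology through the distance that a field travels. For inflation, the Lyth bound relates this distance to the tensor amplitude [15], and a Planckian distance makes higher dimensional operators (HDO) important [16]. Anupama and Suresh [17] added a dimension six operator to hybrid inflation and treated it to first order. They found a correction to a relation between $H_0$ and the inflationary Hubble rate $H_I$, and concluded that quantum gravity is needed to settle the tension. They did not compute the acoustic scale from which $H_0$ is inferred.

The closest quantitative statement is that of McDonough et al. [18], who estimated $\Delta\phi\sim M_{\rm pl}$ for the axion-like potential. Rudelius constrained axion models with the weak gravity conjecture [19]. Giarè and Sakstein derived semi-quantitative conditions on the energy fraction and equation of state, and on the slopes of tracking potentials [20]. The general excursion bound of Herderschee and Wall is an upper bound [21], and its converse in [22] concerns a universe driven by the scalar alone. We know of no potential-independent lower bound on the distance needed to change $H_0$.

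In the present work we derive such a bound and show that it is optimal. We then bound the field range for potentials made of HDO, and use both results to find when the claim of [17] holds. We set $c=\hbar=1$ and write $M=2.435\times10^{18}$ GeV for the reduced Planck mass.

## 2 The Scalar Field Model

We consider the action

$$
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}\mathcal R-\frac12G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)\right]+S_{\rm matter},
\tag{2.1}
$$

with $G_{IJ}$ positive definite and $V\ge0$ along the trajectory. The hybrid potential of [17], with any series $\sum_n c_n\varphi^n/M^{n-4}$ that keeps it non-negative, is a two field example. The late dark energy is included in $V$. The universe is flat and the fields are homogeneous. After reheating they exchange no energy with matter or radiation.

Let $a=1$ today, let $N=\ln a$, and let a prime denote $d/dN$. The background density is $\rho_B=\rho_r+\rho_m$, with $\rho_r\propto a^{-4}$ and $\rho_m\propto a^{-3}$. The scalar density is $\rho_\phi=\frac12|\dot\phi|^2+V$, with present value $\rho_0>0$. The equations of motion give

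$$
3M^2H^2=\rho_B+\rho_\phi,\qquad \rho_\phi'=-3|\dot\phi|^2 .
\tag{2.2}
$$

Since $V\geq 0$,

$$
0\le-\rho_\phi'\le6\rho_\phi .
\tag{2.3}
$$

The two limits are a frozen field and kination. We call any positive, locally Lipschitz function obeying (2.3) a *history*.

We let histories extend to $a\to0$. One may instead start at $z=10^8$ and continue $\rho_\phi$ backwards as a constant. This changes the sound horizon by less than $0.003$ Mpc, so the details of inflation and reheating do not enter.

### 2.1 Path length in field space

By (2.2), the distance travelled up to the present is

$$
L=\int|\dot\phi|\,dt=M\int_{-\infty}^0\sqrt{\frac{-\rho_\phi'}{\rho_B+\rho_\phi}}\;dN .
\tag{2.4}
$$

Equation (2.3) gives $\sqrt{-\rho_\phi'}\ge-\rho_\phi'/\sqrt{6\rho_\phi}$. Therefore

$$
dL\ge\frac{M}{\sqrt6}\,\frac{-d\rho_\phi}{\sqrt{\rho_\phi(\rho_B+\rho_\phi)}},
\tag{2.5}
$$

with equality during both freezing and kination.

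It is convenient to use the background density as a clock. Define

$$
x=\frac{a}{a_{eq}},\qquad \tau=-\ln\frac{\rho_B}{M^4},\qquad q=\frac{d\tau}{dN}=3+\frac1{1+x},\qquad u=\frac{\rho_\phi}{\rho_B}=e^{\ell}.
$$

Then $-d\ln\rho_\phi=d\tau-du/u$, and the right side of (2.5) becomes

$$
\frac{M}{\sqrt6}\left[f\,d\tau-2\,d\,\mathrm{arsinh}\sqrt u\right],\qquad f=\sqrt{\frac{u}{1+u}} .
$$

We integrate from an early time, drop the non-negative initial term, and send that time to $-\infty$. The length accumulated up to $\tau_1$ obeys

$$
L(\tau_1)\ge\frac{M}{\sqrt6}\left[\int_{-\infty}^{\tau_1}f\,d\tau-2\,\mathrm{arsinh}\sqrt{u(\tau_1)}\right].
\tag{2.6}
$$

Equality holds for a history that is frozen at first and then in kination.

In these variables (2.3) reads

$$
-b(\tau)\le\frac{d\ell}{d\tau}\le1,\qquad b=\frac6q-1 .
\tag{2.7}
$$

The function $b$ increases with time from $1/2$ to $1$.

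## 3 Sound Horizon

The sound horizon at the drag epoch $a_d$ is

$$
r_d=\int_0^{a_d}\frac{c_s\,da}{a^2H},\qquad c_s=\frac{1}{\sqrt{3(1+R)}},\qquad R=\frac{3\rho_b}{4\rho_\gamma}=R_ex .
\tag{3.1}
$$

A subscript $d$ denotes a value at $a_d$. We treat $a_d$ as given, and the inequalities below hold for any value of it.

Without scalars, the sound horizon has the standard closed form [23]

$$
\bar r_d=\frac{a_{eq}\,I(1)}{\sqrt3\,H_{100}\sqrt{\omega_r}},
\tag{3.2}
$$

where $H_{100}=100$ km s$^{-1}$ Mpc$^{-1}$, $h=H_0/H_{100}$ and $\omega_i=\Omega_ih^2$. For later use we have defined

$$
I(F)=\int_0^{x_d}\frac{dx}{\sqrt{(F^2+Fx)(1+R)}}
=\frac{2}{\sqrt{FR_e}}\ln\frac{\sqrt{1+R_d}+\sqrt{R_d+FR_e}}{1+\sqrt{FR_e}} .
\tag{3.3}
$$

The scalars multiply $H$ by $\sqrt{1+u}$. The fractional reduction of the sound horizon is therefore exactly

$$
\delta\equiv1-\frac{r_d}{\bar r_d}=\int_{-\infty}^{\tau_d}W g\,d\tau,\qquad
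g=1-\frac1{\sqrt{1+u}},\qquad
W=\frac{x}{q\,I(1)\sqrt{(1+x)(1+R)}} .
\tag{3.4}
$$

We need two properties of the weight $W$. With $\mu=x/(1+x)$ and $B=1-R/[2(1+R)]$,

$$
\frac{d\ln W}{d\tau}=\frac{B-\mu/2}{4-\mu}+\frac{\mu(1-\mu)}{(4-\mu)^2}.
\tag{3.5}
$$

This is positive, because $B>1/2$ and $\mu<1$. Hence $W$ increases with time.

The slope (3.5) itself decreases with time. Indeed $B$ decreases, and the derivative of (3.5) with respect to $\mu$ at fixed $B\leq 1$ is

$$
\frac{B-2}{(4-\mu)^2}+\frac{4-7\mu}{(4-\mu)^3}\le\frac{-6\mu}{(4-\mu)^3}\le0 .
$$

Let $k$ be the value of (3.5) at $a_d$. Then $0<k\le1/4$ and

$$
W(\tau)\le W_d\,e^{-k(\tau_d-\tau)}\qquad(\tau\le\tau_d).
\tag{3.6}
$$

## 4 Effective Field Theory and the Hubble Constant

### 4.1 The shortest path for a given sound horizon

Take any history with finite $L$. By (2.6), the area $A=\int_{-\infty}^{\tau_d}f\,d\tau$ is finite. Since $\ell$ is Lipschitz, it tends to $-\infty$ in the past and attains a maximum $\ell_{\max}$ on $\tau\le\tau_d$. We write $f[\ell]$ and $g[\ell]$ for $f$ and $g$ evaluated at $u=e^\ell$.

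For $\tau_c\le\tau_d$ define

$$
D(\tau)=\ell_d+\int_\tau^{\tau_d}b\,d\tau',\qquad
T(\tau)=\min\{D(\tau),\;D(\tau_c)+\tau-\tau_c\}.
\tag{4.1}
$$

The profile $T$ describes a field that is frozen until $\tau_c$ and in kination afterwards. It ends at the same value $\ell_d$ as the given history.

Integrating (2.7) backwards from $\tau_d$ gives $\ell_d+\tau-\tau_d\le\ell\le D$. The left member is $T$ for $\tau_c=\tau_d$, so for this choice the area under $f[T]$ is at most $A$. As $\tau_c\to-\infty$ that area grows continuously without limit. We can therefore fix $\tau_c$ so that

$$
\int_{-\infty}^{\tau_d}f[T]\,d\tau=A .
\tag{4.2}
$$

We now show in three steps that $T$ shortens the sound horizon at least as much as $\ell$ does. The second step is the classical single crossing argument for convex functions [24].

*Time spent between two levels.* Let $m(\lambda)$ and $m_T(\lambda)$ be the total times before $\tau_d$ during which $\ell>\lambda$ and $T>\lambda$ respectively. Let $\Theta(\lambda)$ be the inverse of $D$ for $\lambda\ge\ell_d$, and set $\Theta=\tau_d$ for $\lambda<\ell_d$. From (4.1),

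$$
m_T(\lambda)=\max\{0,\;\Theta(\lambda)-\tau_c+D(\tau_c)-\lambda\}.
\tag{4.3}
$$

Take $\lambda_1<\lambda_2<\ell_{\max}$. Before its maximum, $\ell$ climbs through this band with slope at most 1, which takes a time of at least $\lambda_2-\lambda_1$. After its maximum, it descends through the part of the band that lies above $\ell_d$.

The inequality $\ell\le D$ means that $\tau\le\Theta(\ell(\tau))$. Since $b$ is non-decreasing, wherever $\ell>\ell_d$ we have

$$
\frac{d}{d\tau}\Theta(\ell(\tau))=\frac{-d\ell/d\tau}{b(\Theta(\ell))}\le\frac{b(\tau)}{b(\Theta(\ell))}\le1 .
$$

The descent thus takes a time of at least $\Theta(\lambda_1)-\Theta(\lambda_2)$. Adding the two times and using (4.3),

$$
m(\lambda_1)-m(\lambda_2)\ge\lambda_2-\lambda_1+\Theta(\lambda_1)-\Theta(\lambda_2)\ge m_T(\lambda_1)-m_T(\lambda_2).
$$

So $m_T-m$ is non-decreasing below $\ell_{\max}$. Above $\ell_{\max}$ it is non-negative, because $m=0$ there. Hence there is a level $\lambda_*$, possibly $-\infty$, such that $m_T-m\le0$ below it and $m_T-m\ge0$ above it.

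*Constant weight.* Direct differentiation gives $dg/d\lambda=e^{\lambda/2}\,df/d\lambda$, with $df/d\lambda>0$. Written as an integral over levels, (4.2) says that $\int(df/d\lambda)(m_T-m)\,d\lambda=0$. Therefore

$$
\int_{-\infty}^{\tau_d}\big(g[T]-g[\ell]\big)d\tau
=\int\big(e^{\lambda/2}-e^{\lambda_*/2}\big)\frac{df}{d\lambda}\,(m_T-m)\,d\lambda\ge0 .
\tag{4.4}
$$

*Increasing weight.* After $\tau_c$ we have $T=D\ge\ell$. Before $\tau_c$ the difference $T-\ell$ is non-decreasing, by (2.7). So $T-\ell$ changes sign at most once, from negative to positive.

Consider $\int_t^{\tau_d}(g[T]-g[\ell])\,d\tau$. If $t$ lies after the sign change, the integrand is non-negative. If $t$ lies before it, the integral is at least its value (4.4) at $t=-\infty$. It is thus non-negative for every $t$. Since $W$ is increasing, it is a positive superposition of indicator functions of the intervals $[t,\tau_d]$. Hence

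$$
\int_{-\infty}^{\tau_d}Wg[\ell]\,d\tau\le\int_{-\infty}^{\tau_d}Wg[T]\,d\tau .
\tag{4.5}
$$

The argument also applies with $b\equiv1$, which we use in section 4.2.

We complete $T$ after $a_d$ by continuing the kination until the density reaches $\rho_0$, and then freezing the field. The result is the *single drop history*

$$
\rho_*(a)=\max\left\{\rho_0,\;\rho_c\min\left[1,(a_c/a)^6\right]\right\},\qquad a_c\le a_d .
\tag{4.6}
$$

Up to $a_d$ its length is no greater than that of the given history. This follows from (2.6), which it saturates with the same $A$ and $u_d$.

After $a_d$, equation (2.3) gives $\rho_\phi\ge\rho_*$. The given history therefore passes through each density between $\rho_\phi(a_d)$ and $\rho_0$ no earlier than $\rho_*$ does, at a time when $\rho_B$ is no larger. By (2.5), which $\rho_*$ also saturates, the later part of its path is at least as long as well.

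It remains to realise (4.6) with a potential. Choose smooth functions $0<\chi(N)<1$ that converge in $L^1$ to the indicator function of the kination interval. Solve $\rho_\phi'=-6\chi\rho_\phi$ with $\rho_\phi=\rho_0$ today. Following the usual reconstruction [25], set

$$
\frac{d\phi}{dN}=M\sqrt{\frac{6\chi\rho_\phi}{\rho_B+\rho_\phi}},\qquad V=(1-\chi)\rho_\phi .
\tag{4.7}
$$

The field is strictly increasing, so this defines a smooth positive $V(\phi)$ on the interval traversed. As $\dot\phi\ne0$, energy conservation implies the field equation. Both $L$ and $r_d$ converge to their values for (4.6) by dominated convergence.

On any finite time interval, $V$ can further be approximated in $C^2$ by a polynomial, and the solution then changes arbitrarily little. A finite set of HDO is therefore enough. We have proved the following.

**Result 1.** *Fix the matter, baryon and radiation densities, $a_d$ and $H_0$. For every solution of (2.1) with finite $L$ there is a single drop history (4.6) with no greater path length, no greater sound horizon, and no greater $H$ at any $a\ge a_d$. Every single drop history is a limit of single field solutions with smooth positive potentials. The infimum $L_{\min}$ of the path length needed to reach a given $r_d$, over all theories (2.1), is therefore its minimum over the two parameters $(a_c,\rho_c)$.*

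A smaller $H$ after $a_d$ means larger distances. Taking $a_d$ to be the epoch of last scattering, the same family thus also minimises the CMB acoustic angle. Histories of this shape have been used as models before [11, 12]. Result 1 shows that no other potential, number of fields or field space geometry does better.

### 4.2 Closed form of the bound

We now assume that the scalars do not outweigh matter at the drag epoch, so that $\rho_\phi(a_d)\le\rho_m(a_d)$.

Keep the given history up to $a_d$ and continue it by kination for ever. It reaches $\rho_0$ at $a_k=a_d\,[\rho_\phi(a_d)/\rho_0]^{1/6}$. By section 4.1, its length up to that time is at most $L$. The remaining length is at most $\frac{2\sqrt6}{3}M\sqrt{\rho_0/\rho_m(a_k)}$, as follows from (2.4) with $\rho_B+\rho_\phi\ge\rho_m$. Our assumption bounds this by $\epsilon M$, where

$$
\epsilon=\frac{2\sqrt6}{3}\left(\frac{\rho_0}{\rho_m(a_d)}\right)^{1/4}.
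\tag{4.8}
$$

For the continued history, (2.6) with $\tau_1\to\infty$ gives

$$
\int_{-\infty}^{\infty}f\,d\tau\le\sqrt6\,(L/M+\epsilon).
\tag{4.9}
$$

Since $b\le1$, we may apply (4.1)–(4.5) with $b\equiv1$. This gives a profile $u=u_ce^{-|\tau-\tau_c|}$ with the same area before $\tau_d$ and at least the same $\delta$. After $\tau_d$ it lies below the continued history. Its total area is $4\theta$, where $\theta=\mathrm{arsinh}\sqrt{u_c}$. Hence (4.9) implies

$$
\theta\le\frac{\sqrt6}{4}\,(L/M+\epsilon).
\tag{4.10}
$$

Let $\Gamma(\tau)$ be $g$ evaluated on this profile. As a function of $u$, $g$ is concave and vanishes at zero. Away from $\tau_c$, therefore,

$$
\Gamma_{\tau\tau}=ug_u+u^2g_{uu}\le g=\Gamma .
$$

At $\tau_c$ the slope of $\Gamma$ jumps downwards. So $\nu=\Gamma-\Gamma_{\tau\tau}$ is a positive measure, and the Green function of $1-\partial_\tau^2$ gives

$$
\Gamma(\tau)=\frac12\int e^{-|\tau-t|}\,d\nu(t),\qquad
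\int d\nu=\int\Gamma\,d\tau=2\int_0^{u_c}g\,\frac{du}{u}=8\ln\cosh\frac\theta2 .
\tag{4.11}
$$

For $p=\tau_d-t\ge0$,

$$
\int_{-\infty}^{\tau_d}e^{-k(\tau_d-\tau)}e^{-|\tau-t|}\,d\tau=\frac{2e^{-kp}}{1-k^2}-\frac{e^{-p}}{1-k}.
$$

For $p<0$ the integral is $e^p/(1+k)$, which is smaller than its value at $p=0$. The maximum occurs at $e^{-(1-k)p}=2k/(1+k)$ and equals

$$
J=\frac{2}{1+k}\left(\frac{2k}{1+k}\right)^{k/(1-k)} .
\tag{4.12}
$$

Equations (3.4), (3.6) and (4.11) now give $\delta\le4W_dJ\ln\cosh(\theta/2)$. With (4.10) we obtain the analogue of the Lyth bound.

**Result 2.** *Every solution of (2.1) with $\rho_\phi(a_d)\le\rho_m(a_d)$ satisfies*

$$
\delta\le4W_dJ\,\ln\cosh\left[\frac{\sqrt6}{8}\left(\frac LM+\epsilon\right)\right]\le\frac{3W_dJ}{16}\left(\frac LM+\epsilon\right)^2 .
\tag{4.13}
$$

### 4.3 Field range with higher dimensional operators

For a single field that does not reverse its motion, $L$ is the field range. In general the range can be much smaller, as is familiar from winding inflaton trajectories [26].

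To see this, take a solution (4.7) on a finite time interval. Lay its path along a smooth, non-intersecting spiral inside an arbitrarily small disc of a flat two field space. Let $s$ be the arc length, $\kappa(s)$ the curvature, $n$ the normal coordinate and $v(s)$ the speed. The potential $V(s)-n\,\kappa v^2$ supplies exactly the required centripetal force. It is positive in a thin strip and can be extended positively outside. The expansion history is unchanged.

A bound on the range thus requires a condition on $V$. We take $G_{IJ}=\delta_{IJ}$ and $V=V_0+U$, with $V_0\ge0$ constant and $U\ge0$, and require

$$
\phi\cdot\nabla U\ge4\psi\coth\psi\;U,\qquad \psi=\frac{|\phi|}{\sqrt6M}.
\tag{4.14}
$$

Any sum of non-negative homogeneous operators of dimension five or more has $\phi\cdot\nabla U\ge5U$. Since $\psi\coth\psi\le1+\psi^2/3$, it satisfies (4.14) throughout $|\phi|\le2M$.

Let $\Delta$ be the supremum of $|\phi|$ before the drag epoch. We assume that $a^4\rho_\phi\to0$ as $a\to0$, as holds for initially frozen fields.

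In conformal time $\eta$ the equations of motion are

$$
a_{\eta\eta}=\frac{a^3}{6M^2}\left(\rho_m+4V-|\dot\phi|^2\right),\qquad
\phi_{\eta\eta}+2\frac{a_\eta}{a}\phi_\eta=-a^2\nabla U .
$$

We introduce $F=\cosh\psi$, the factor that relates minimally and conformally coupled scalars [27]. In the second derivative of $aF$ the friction terms cancel, leaving

$$
\frac{(aF)_{\eta\eta}}{a^3}=\frac{F(\rho_m+4V_0)}{6M^2}
+\left[\frac{4FU}{6M^2}-\nabla F\cdot\nabla U\right]
+\left[\dot\phi^I\dot\phi^J\partial_I\partial_JF-\frac{F|\dot\phi|^2}{6M^2}\right].
\tag{4.15}
$$

The first bracket is non-positive by (4.14), because $\nabla F=\phi\sinh\psi/(6M^2\psi)$. The Hessian of $F$ has radial eigenvalue $\cosh\psi/6M^2$ and angular eigenvalues $\sinh\psi/(6M^2\psi)$. Both are at most $F/6M^2$, so the second bracket is also non-positive.

Before $a_d$, the $V_0$ term is bounded by multiplying $\rho_m$ by $1+4V_0/\rho_m(a_d)$. This factor differs from one by about $10^{-8}$ at most, and we omit it.

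Let $\bar a(\eta)$ be the solution without scalars, for which $\bar a_{\eta\eta}=a^3\rho_m/6M^2$ is constant. Put $\bar F=\cosh(\Delta/\sqrt6M)$. Equation (4.15) gives $(aF)_{\eta\eta}\le\bar F\bar a_{\eta\eta}$.

As $\eta\to0$ we have $a\phi_\eta\to0$ and $a_\eta\to\bar a_\eta(0)$. The initial slope of $aF$ is therefore at most $\bar F\bar a_\eta(0)$. Integrating twice and using $F\ge1$,

$$
a(\eta)\le\bar F\,\bar a(\eta).
\tag{4.16}
$$

The true solution thus reaches $a_d$ no earlier than $\bar F\bar a$ does. Until then its sound speed is no smaller, because $c_s$ decreases with $a$. So $r_d=\int c_s\,d\eta$ is at least the sound horizon of the scale factor $\bar F\bar a$.

That scale factor solves the Friedmann equation with $\rho_r\to\bar F^2\rho_r$ and $\rho_m\to\bar F\rho_m$. Its sound horizon is (3.2) with $I(1)$ replaced by $I(\bar F)$. This proves the following.

**Result 3.** *Under (4.14) and the stated initial condition, for any number of fields and any number of oscillations,*

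$$
\delta\le1-\frac{I(\bar F)}{I(1)}\le1-\mathrm{sech}\frac{\Delta}{\sqrt6M}.
\tag{4.17}
$$

### 4.4 Quantum gravity effect on the Hubble constant

BAO measure $\Omega_m$ and $hr_d$. For a flat $\Lambda$CDM expansion at low redshift, DESI DR2 gives [4]

$$
\Omega_m=0.2975\pm0.0086,\qquad hr_d=101.54\pm0.73\ \text{Mpc}.
$$

A chosen $H_0$ then fixes both $r_d$ and $\omega_m$, and hence the required $\delta$. The rise of $\omega_m$ with $H_0$ supplies about half of the necessary reduction of $r_d$ [28], and this is included in $\bar r_d$.

We use the central values above, together with $\omega_b=0.02218$ [29], $\omega_\gamma=2.473\times10^{-5}$, $\omega_r=4.183\times10^{-5}$ and $z_d=1060$. We subtract the neutrino contribution $0.00064$ from $\Omega_mh^2$. Then $R_d=0.634$ and $\epsilon<0.012$.

For $H_0=73.50$ the closed formulae give

$$
I(1)=2.0434,\qquad W_d=0.2000,\qquad k=0.1453,\qquad J=1.383,
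$$

so that (4.13) implies

$$
\delta\le0.052\,(L/M+0.012)^2 .
\tag{4.18}
$$

The coefficient is the same to this accuracy for all the rows of table 1.

| $H_0$ | $x_d$ | $\bar r_d$ (Mpc) | required $r_d$ (Mpc) | $\delta$ | $L/M$ exceeds | $\Delta/M$ exceeds |
|---|---|---|---|---|---|---|
| 70.00 | 3.270 | 146.52 | 145.06 | 0.0100 | 0.42 | 0.40 |
| 71.00 | 3.365 | 145.47 | 143.01 | 0.0169 | 0.55 | 0.52 |
| 73.04 | 3.562 | 143.36 | 139.02 | 0.0303 | 0.75 | 0.70 |
| 73.50 | 3.607 | 142.90 | 138.15 | 0.0332 | 0.79 | 0.74 |

*Table 1. Lower bounds from the first inequalities in (4.13) and (4.17), rounded down. The last column applies under the conditions of Result 3.*

The value $\delta=0$ corresponds to $H_0\simeq68.6$. By (4.18), fields that travel less than $0.1M$ raise this by less than $0.1$ km s$^{-1}$ Mpc$^{-1}$.

The quoted errors on the two determinations of $H_0$ give an uncertainty of about $0.007$ in $\delta$. Even $\delta=0.020$, about two standard deviations below the last row, requires $L>0.6M$. A shift of $z_d$ by one unit changes $\delta$ by $6\times10^{-4}$.

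To see how much is lost in the closed form, consider the single drop history with $x_c=2.25$ and $u_c=0.27$. Before the drop,

$$
u=u_c\left(\frac{x}{x_c}\right)^4\frac{1+x_c}{1+x},
$$

and during kination the exponent $4$ is replaced by $-2$. Using $f\le\sqrt u$ in (2.4),

$$
\frac LM\le\sqrt{6u_c}\left[1+x_c-x_c\sqrt{1+x_c}\;\mathrm{artanh}\frac1{\sqrt{1+x_c}}\right]=0.909 .
\tag{4.19}
$$

We evaluate (3.4) by Simpson's rule, with four equal steps on each side of $x_c$. The nine values of $10^3g/\sqrt{(1+x)(1+R)}$ from $x=0$ to $x_d=3.607$ are

$$
0,\quad0.84,\quad7.94,\quad25.70,\quad52.89,\quad35.54,\quad24.62,\quad17.53,\quad12.80 .
$$

They give $\delta=0.0698/2.0434=0.034$, slightly more than is required. The kination ends at $z\simeq55$, and the later expansion is exactly that of $\Lambda$CDM. For $H_0=73.50$ we therefore have

$$
0.79\,M\le L_{\min}\le0.91\,M .
\tag{4.20}
$$

We can now assess the proposal of [17]. There the HDO act during inflation and reheating, and the scalar energy that survives is a cosmological constant. This is the case $L=0$, in which the subsequent expansion is exactly $\Lambda$CDM for all Wilson coefficients and reheating temperatures. The correction found in [17] changes the value of $H_I$ associated with a given $H_0$. It does not change the $H_0$ inferred from the acoustic scale, so that mechanism does not resolve the tension.

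The sensitivity to quantum gravity does follow for a scalar that shortens the sound horizon. Consider an initially frozen field with

$$
U=\sum_{n\ge6,\ n\ {\rm even}}c_n\frac{\phi^n}{M^{n-4}},\qquad c_n\ge0 .
$$

Suppose that its energy density never exceeds $(1\ \text{MeV})^4$, as for a field that is still frozen and subdominant during nucleosynthesis. For $H_0=73.50$, Result 3 requires $\Delta>0.74M$. Each term of $U$ is at most $\rho_\phi$, so

$$
c_n\le\left(\frac{1\ \text{MeV}}{M}\right)^4(0.74)^{-n}<3\times10^{-86}\,(0.74)^{-n}.
\tag{4.21}
$$

Thus $c_6<2\times10^{-85}$. Coefficients of the size $10^{-3}$ considered in [17] are excluded for every $n\le630$. A theory of this kind must suppress hundreds of Planck scale operators, which is a requirement on its ultraviolet completion.

## 5 Discussions and conclusions

We have found the least distance that minimally coupled scalars with a non-negative potential must travel to produce a given sound horizon. The optimal history freezes, undergoes one period of kination, and freezes again. Reaching the distance network value of $H_0$ requires a path of $0.8$–$0.9$ reduced Planck masses. This replaces the order of magnitude estimate for one potential in [18] by a sharp bound for all of them. For potentials made of non-negative HDO, we have also bounded the field range.

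The two distances should not be confused. The fit of [18] has an initial displacement of $0.55M$, but its path includes the later oscillations, and its hilltop potential violates (4.14). The spiral of section 4.3 shows that no bound on the range holds for arbitrary potentials. We do not claim that (4.13) or (4.17) is optimal. The sharp statement is Result 1.

Our conditions concern the background expansion and are necessary ones. The extremal history reproduces the BAO distances with a high $H_0$, but we do not claim that it fits the CMB spectra, which can only increase the required path. Non-minimal couplings, negative potentials, non-canonical kinetic terms, decay into dark radiation and inhomogeneous phase transitions such as [13] lie outside our assumptions. So do changes to the physics of recombination.

Within these assumptions, the link between quantum gravity and the Hubble tension suggested in [17] takes a definite form. Operators that act only during inflation do not move the acoustic scale. Scalars that move it far enough must travel a distance close to the reduced Planck mass long after inflation has ended.
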